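\documentclass[11pt,letterpaper]{amsart}
\usepackage[margin=1in]{geometry}
\usepackage{amssymb,booktabs,enumerate}
\usepackage[colorlinks=true,citecolor=blue,linkcolor=red]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{remark}
\newtheorem{remark}{Remark}[section]
\newtheorem*{notation}{Notation}
\numberwithin{equation}{section}

\newcommand{\ZV}{Z_{\textup{8V}}}
\newcommand{\cX}{\mathcal{X}}
\newcommand{\cY}{\mathcal{Y}}
\newcommand{\cZ}{\mathcal{Z}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\hgt}{\operatorname{ht}}

\begin{document}

\title{FPRAS for the eight-vertex model where no matchgate exists}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
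Can the eight-vertex model be approximated efficiently when it has sinks and sources and no matchgate expresses its weights? We introduce a localization argument that cuts the model into one-dimensional pieces without changing the mean of a given test function. It works exactly in the disordered phase. It yields a fully polynomial randomized approximation scheme (FPRAS) on all 4-regular graphs whenever $a+d\le b+c$, $b+d\le a+c$ and $c+d\le a+b$, which answers a question of Cai and Liu. Through their holographic maps we obtain an FPRAS in the entire $c$-dominated ordered phase on planar graphs, and in the entire $d$-dominated ordered phase on bipartite graphs. For all positive weights in the disordered phase we give an approximation scheme with running time $n^{O(\log n)}\varepsilon^{-O(1)}$. Approximation is known to be NP-hard outside that phase. So for positive weights on general graphs the phase boundary is the threshold of NP-hardness, unless NP has randomized quasi-polynomial algorithms.
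\end{abstract}

\maketitle

\section{Introduction}\label{sec:intro}

Fix a 4-regular graph $G=(V,E)$ with $n$ vertices and $m=2n$ edges; loops and parallel edges are allowed. Number the half-edges at each vertex from 1 to 4, in cyclic order if $G$ is a plane graph. An orientation is \emph{even} if all out-degrees are even. We record the arrows at a vertex by a string $x_1x_2x_3x_4$, with $x_i=1$ when the $i$th half-edge points outwards. The zero-field \emph{eight-vertex model} gives the eight possible strings the weights in Table~\ref{tab:weights}.

\begin{table}[h]
\centering
\caption{The constraint function $f$ of the eight-vertex model.}\label{tab:weights}
\begin{tabular}{@{}lcccc@{}}
\toprule
String & $0011,\ 1100$ & $0110,\ 1001$ & $0101,\ 1010$ & $0000,\ 1111$\\
\midrule
Weight & $a$ & $b$ & $c$ & $d$\\
\bottomrule
\end{tabular}
\end{table}

The model goes back to Sutherland~\cite{Sut} and to Fan and Wu~\cite{FW}, and Baxter determined its free energy on the square lattice~\cite{Bax}. Forbidding sinks and sources ($d=0$) gives the six-vertex model. The \emph{partition function} is
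\[
\ZV(G;a,b,c,d)=\sum_{x\text{ an even orientation}}\ \prod_{v\in V}f(x_v),
\]
where $x_v$ is the string at $v$. We take $a,b,c,d$ to be fixed and nonnegative. We also take them to be rational, only to avoid discussing the representation of real numbers.

The complexity of exact evaluation is classified on general graphs~\cite{CF} and on planar graphs~\cite{FCST}; in both cases the problem is \#P-hard for generic parameters. The approximation results are stated in terms of three regions:
\begin{itemize}
\item $\cX$, where each of $a,b,c,d$ is at most the sum of the other three;
\item $\cY$, where $a+d\le b+c$, $\ b+d\le a+c$ and $c+d\le a+b$;
\item $\cZ$, where each of $a^2,b^2,c^2,d^2$ is at most the sum of the other three.
\end{itemize}

\begin{remark}
Both $\cY$ and $\cZ$ lie in $\cX$, the \emph{disordered phase}. The complement of $\cX$ consists of the four \emph{ordered phases} $\overline{\mathcal A},\overline{\mathcal B},\overline{\mathcal C},\overline{\mathcal D}$, in which $a$, $b$, $c$ or $d$ respectively exceeds the sum of the others.
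\end{remark}

The following is known about the existence of an FPRAS.\footnote{A randomized approximation scheme takes an instance and $0<\varepsilon<1$, and with probability at least $3/4$ returns the answer to within a factor $1\pm\varepsilon$. It is an FPRAS if its running time is polynomial in the size of the instance and $1/\varepsilon$.}
\begin{enumerate}
\item Cai, Liu, Lu and Yu~\cite{CLLY} gave an FPRAS in $\cY\cap\cZ$, and in a further part of $\cZ$ for planar graphs. They proved that approximation is NP-hard outside $\cX$, apart from the trivial case of three zero parameters.
\item Cai and Liu~\cite{CLpm} showed that $f$ is realized by a nonnegative matchgate exactly in $\cZ$. With OpenAI's recent FPRAS for perfect matchings~\cite{OAI} (see also~\cite{LM}), this gives an FPRAS in all of $\cZ$. They also showed that positive parameters outside $\cY$ are at least as hard as counting perfect matchings.
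\item Chen and Liu~\cite[Corollary C.16]{ChL} derived an FPRAS on the six-vertex face $\cX\cap\{d=0\}$ from their algorithm for common bases of two matroids.
\item Cai and Liu~\cite{CL} found linear maps of the parameters that preserve $\ZV$ on planar graphs and on bipartite graphs. Pulling $\cY\cap\cZ$ back along these maps, they obtained an FPRAS in a part of $\overline{\mathcal C}$ for planar graphs and in a part of $\overline{\mathcal D}$ for bipartite graphs. They asked whether all of $\cY$ admits an FPRAS~\cite[Section 6]{CL}.
\end{enumerate}
Every one of these algorithms ends in a problem that lies in $\cZ$ or has $d=0$. The first restriction comes from canonical paths, which need the windability of McQuillan~\cite{McQ}. The second comes from matroid intersection, which needs arrows to be conserved at every vertex.

In this paper we give an argument that needs neither. A canonical path proof decomposes \emph{pairs} of configurations into cycles, which is why squares appear in the definition of $\cZ$. We instead fix a test function of mean zero and decompose the \emph{weight function}, one vertex at a time, into pieces on which the test function still has mean zero. At the end each piece lives on a disjoint union of cycles, where a Poincar\'e inequality is easy. The decomposition depends on the test function, and the algorithm never computes it. The step at a single vertex is possible precisely in $\cX$ (Section~\ref{sec:local}).

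\begin{theorem}\label{thm:general}
For every $(a,b,c,d)\in\cY$ there is an FPRAS for $\ZV(G;a,b,c,d)$ on all 4-regular graphs.
\end{theorem}

This answers the question of Cai and Liu. It contains the six-vertex result of~\cite{ChL}, since $\cX\cap\{d=0\}\subset\cY$. It also covers an open set of parameters with $d>0$ outside $\cZ$, such as a neighborhood of $(11,6,7,1)$. The next two theorems are the consequences anticipated in~\cite[Section 6]{CL}, and they extend the two main theorems of that paper.

\begin{theorem}\label{thm:planar}
If $a+d\le b+c$ and $b+d\le a+c$, then there is an FPRAS for $\ZV(G;a,b,c,d)$ on 4-regular plane graphs. This includes the whole ordered phase $\overline{\mathcal C}$.
\end{theorem}

For example, the Rys $F$ model $(1,1,c,0)$ has an FPRAS on plane graphs for every $c\ge0$. The results listed above reach only $c\le2$ and $c\ge4$.

\begin{theorem}\label{thm:bipartite}
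If $a+d\ge b+c$, $\ b+d\ge a+c$ and $c+d\ge a+b$, then there is an FPRAS for $\ZV(G;a,b,c,d)$ on 4-regular bipartite graphs. This includes the whole ordered phase $\overline{\mathcal D}$.
\end{theorem}

The other three ordered phases remain NP-hard on bipartite graphs (\cite{CLLY}; see~\cite[Section 6]{CL}). Our last theorem reaches the rest of the disordered phase, at a quasi-polynomial cost.

\begin{theorem}\label{thm:quasi}
For all positive $(a,b,c,d)\in\cX$ there is a randomized approximation scheme for $\ZV(G;a,b,c,d)$ on all 4-regular graphs with running time $n^{O(\log n)}\varepsilon^{-O(1)}$.
\end{theorem}

Suppose that not every problem in NP has a randomized quasi-polynomial algorithm. For positive parameters, approximation is then NP-hard on general graphs exactly outside $\cX$, and on bipartite graphs exactly outside $\cX\cup\overline{\mathcal D}$. We do not obtain an FPRAS in all of $\cX$.

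Finally, we record what we borrow. Reducing an inequality to one-dimensional ``needles'' while preserving one integral is the method of Payne and Weinberger~\cite{PW} and of Lov\'asz and Simonovits~\cite{LS} in convex geometry. A different discrete version was used for Ising models by Eldan, Koehler and Zeitouni~\cite{EKZ}. On a needle we use the canonical paths of Jerrum and Sinclair~\cite{JS}. Relaxing the edge constraints is standard; compare~\cite{JS,McQ,CLLY,ChL}. The heights and virtual pairs in Section~\ref{sec:disordered} adapt the weight hierarchy and completion of~\cite{OAI}. The main new ingredient is Lemma~\ref{lem:split}.

\section{The defect model}\label{sec:defect}

A \emph{constraint function} is a nonnegative function $f$ on the eight strings of even weight in $\{0,1\}^4$. These strings form four \emph{antipodal pairs} $\{y,\bar y\}$, and two strings from different pairs differ in exactly two positions. We call $f$ \emph{admissible} if each of the four numbers $\sqrt{f(y)f(\bar y)}$ is at most the sum of the other three. The function in Table~\ref{tab:weights} is admissible exactly when $(a,b,c,d)\in\cX$.

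A \emph{network} is a 4-regular graph with a constraint function $f_v$ at each vertex $v$. It is admissible if every $f_v$ is. Let $\Omega$ be the set of all $0$-$1$ assignments $x$ to the half-edges in which every $x_v$ has even weight, and put
\[
W(x)=\prod_{v}f_v(x_v).
\]
An edge is a \emph{defect} of $x$ if its two half-edges have the same value. Write $\partial x$ for the set of defects, and for $S\subseteq E$ let
\[
Z(S)=\sum_{x:\ \partial x=S}W(x).
\]
The set $\Omega_0=\{x:\partial x=\emptyset\}$ is the set of even orientations, so $Z(\emptyset)=\ZV$ when every $f_v$ is given by Table~\ref{tab:weights}.

Two configurations are \emph{adjacent} if they differ in exactly two half-edges at one vertex. For $q:\Omega\to[0,\infty)$ and $g:\Omega\to\mathbb R$ define
\[
\cE_q(g)=\sum_{\{x,y\}\text{ adjacent}}\min\{q(x),q(y)\}\,\bigl(g(x)-g(y)\bigr)^2 .
\]
This is increasing in $q$, and it is superadditive:
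\begin{equation}\label{eq:super}
\cE_{q}(g)+\cE_{q'}(g)\le\cE_{q+q'}(g).
\end{equation}
The \emph{Metropolis chain} for $q$ runs on the support of $q$. From $x$ it holds with probability $1/2$. Otherwise it picks one of the $6n$ adjacent configurations $y$ uniformly, and moves there with probability $\min\{1,q(y)/q(x)\}$. Its transition matrix $P$ is reversible with respect to $q$, and
\begin{equation}\label{eq:dirichlet}
\sum_xq(x)g(x)\bigl(g(x)-Pg(x)\bigr)=\frac1{12n}\,\cE_q(g).
\end{equation}

\begin{notation}
We write $\langle p,g\rangle=\sum_xp(x)g(x)$, and $|p|=\sum_xp(x)$ for a nonnegative function $p$. Symmetric difference is denoted by $\oplus$. We abbreviate a set of edges such as $\{i,j\}$ to $ij$.
\end{notation}

\section{Localization}\label{sec:local}

A constraint function $h$ is \emph{split} if it is supported on the union of two antipodal pairs $\{y,\bar y\}$ and $\{z,\bar z\}$, and
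\[
h(y)h(\bar y)=h(z)h(\bar z).
\]
The two positions in which $y$ and $z$ differ form a \emph{wire}, and the other two positions form a second wire. On the four strings $y,\bar y,z,\bar z$ each wire takes two complementary \emph{states}, independently of the other wire. The displayed equation says that $h$ is a product of two nonnegative functions, one of the state of each wire. Zero values are allowed. In particular, any $h$ supported on one string, or on two strings that are not antipodal, is split.

\begin{lemma}\label{lem:split}
Let $f$ be admissible, and let $\gamma$ be a real function on the eight strings with $\langle f,\gamma\rangle=0$. Then $f$ is a finite sum of split functions $h$, each with $\langle h,\gamma\rangle=0$.
\end{lemma}

\begin{proof}
Let $\mathcal K$ be the set of all such finite sums; it is a convex cone. Put $\alpha=f\gamma$. The positive values of $\alpha$ have some sum $M$, and the negative values have sum $-M$. Call an antipodal pair \emph{dominant} if $|\alpha(y)|+|\alpha(\bar y)|>M$.

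\emph{Case 1: no pair is dominant.} This case does not use admissibility. Give each $y$ with $\alpha(y)>0$ the supply $\alpha(y)$, and each $z$ with $\alpha(z)<0$ the demand $|\alpha(z)|$. Allow shipments from $y$ to $z$ unless $z=\bar y$. Any two suppliers together reach all the demand. A single supplier $y$ reaches demand at least $M-|\alpha(\bar y)|\ge\alpha(y)$. By Hall's condition, all supplies and demands can be met.

For a shipment of size $t$ from $y$ to $z$, take the function with value $t/\gamma(y)$ at $y$, value $t/|\gamma(z)|$ at $z$, and zero elsewhere. It is split and orthogonal to $\gamma$. These functions sum to $f$ on the strings where $\alpha\neq0$. Each remaining string contributes a one-point function orthogonal to $\gamma$. So $f\in\mathcal K$.

\emph{Case 2: $\{y,\bar y\}$ is dominant.} Then $\alpha(y)$ and $\alpha(\bar y)$ are nonzero with opposite signs, say $\gamma(y)>0>\gamma(\bar y)$. Let $\xi$ have value $1/\gamma(y)$ at $y$, value $1/|\gamma(\bar y)|$ at $\bar y$, and zero elsewhere. We find a member of $\mathcal K$ on each side of $f$ along the line $f+\mathbb R\xi$.

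First let $\theta^-=|\alpha(y)|+|\alpha(\bar y)|-M$ and $f^-=f-\theta^-\xi$. We have
\[
0<\theta^-\le\min\{|\alpha(y)|,|\alpha(\bar y)|\},
\]
so $f^-\ge0$, and $\langle f^-,\gamma\rangle=0$. For $f^-$ the number $M$ becomes $M-\theta^-$. The pair $\{y,\bar y\}$ now contributes exactly $M-\theta^-$ to the total absolute mass $2(M-\theta^-)$. Hence no pair is dominant for $f^-$, and $f^-\in\mathcal K$ by Case 1.

Next let $\{z_i,\bar z_i\}$, $i=1,2,3$, be the other pairs, and put $s_i=\sqrt{f(z_i)f(\bar z_i)}$. On the connected curve $\{u,u'\ge0,\ uu'=s_i^2\}$ the function $u\gamma(y)+u'\gamma(\bar y)$ takes every real value, also when $s_i=0$. Choose a point $(u_i,u_i')$ of this curve with
\[
u_i\gamma(y)+u_i'\gamma(\bar y)=-\alpha(z_i)-\alpha(\bar z_i).
\]
Let $h_i$ equal $u_i$ at $y$ and $u'_i$ at $\bar y$, agree with $f$ on $\{z_i,\bar z_i\}$, and vanish elsewhere. Then $h_i$ is split and orthogonal to $\gamma$, so $f^+=h_1+h_2+h_3\in\mathcal K$. The difference $f^+-f$ is supported on $\{y,\bar y\}$ and is orthogonal to $\gamma$. Thus $f^+=f+\theta^+\xi$ for some real $\theta^+$. By Cauchy--Schwarz and admissibility,
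\[
f^+(y)f^+(\bar y)=\Bigl(\sum_iu_i\Bigr)\Bigl(\sum_iu_i'\Bigr)\ge(s_1+s_2+s_3)^2\ge f(y)f(\bar y).
\]
As $f^+\ge0$, this rules out $\theta^+<0$. Therefore $f=(\theta^-f^++\theta^+f^-)/(\theta^++\theta^-)\in\mathcal K$.
\end{proof}

\begin{remark}
Admissibility is necessary. If $f(y)f(\bar y)>0$, take $\gamma=\one_y/f(y)-\one_{\bar y}/f(\bar y)$. All pieces $h$ then have $(h(y),h(\bar y))$ proportional to $(f(y),f(\bar y))$, and so
\[
\sqrt{f(y)f(\bar y)}=\sum_h\sqrt{h(y)h(\bar y)}\le\sum_i\sum_h\sqrt{h(z_i)h(\bar z_i)}\le s_1+s_2+s_3 .
\]
\end{remark}

A \emph{needle} is a function $N(x)=\prod_vh_v(x_v)$ on $\Omega$ in which every $h_v$ is split. For each $h_v$ we fix a choice of its two antipodal pairs, and hence of its wires.

\begin{theorem}\label{thm:local}
Let $W$ be the weight function of an admissible network, and let $\Phi:\Omega\to\mathbb R$ satisfy $\langle W,\Phi\rangle=0$. Then $W$ is a finite sum of needles $N$, each with $\langle N,\Phi\rangle=0$.
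\end{theorem}

\begin{proof}
We use induction on the number of vertices whose functions are not split. If $v$ is such a vertex, apply Lemma~\ref{lem:split} to $f_v$ with
\[
\gamma(y)=\sum_{x:\ x_v=y}\Phi(x)\prod_{u\ne v}f_u(x_u).
\]
Replacing $f_v$ by each of its pieces writes $W$ as a sum of weight functions orthogonal to $\Phi$. Each belongs to an admissible network, since split functions are admissible, and has one fewer vertex that is not split.
\end{proof}

We now describe a needle $N$. It has $2n$ wires. Let $\Omega_N\subseteq\Omega$ be the set of configurations obtained by choosing a state for each wire. Then $N$ vanishes outside $\Omega_N$, and on $\Omega_N$ it is a product over the wires. The wires and the edges each pair up the half-edges, so together they form disjoint \emph{cycles} in which wires and edges alternate. For a set $A$ of wires, let $\delta A$ be the set of edges with exactly one half-edge in a wire of $A$. If $x,y\in\Omega_N$ differ exactly on the wires of $A$, then
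\begin{equation}\label{eq:boundary}
\partial x\oplus\partial y=\delta A .
\end{equation}

Fix an ordering of the wires. For $x,y\in\Omega_N$ and $0\le i\le2n$, let $[x,y]_i$ agree with $y$ on the first $i$ wires and with $x$ on the others. The map $(x,y)\mapsto([x,y]_i,[y,x]_i)$ is an involution, and
\begin{equation}\label{eq:hybrid}
N([x,y]_i)\,N([y,x]_i)=N(x)N(y).
\end{equation}

\begin{lemma}\label{lem:needle}
Let $p,q\ge0$ be supported on $\Omega_N$, and suppose that
\[
p(x)p(y)\le C\,q([x,y]_i)\,q([y,x]_i)
\]
for all $x,y\in\Omega_N$ and all $i$. If $\langle p,g\rangle=0$, then $|p|\,\langle p,g^2\rangle\le2nC\,|q|\,\cE_q(g)$.
\end{lemma}

\begin{proof}
Since $\langle p,g\rangle=0$, telescoping and Cauchy--Schwarz give
\[
2|p|\langle p,g^2\rangle=\sum_{x,y}p(x)p(y)\bigl(g(x)-g(y)\bigr)^2
\le2n\sum_{i=1}^{2n}\sum_{x,y}p(x)p(y)\bigl(g([x,y]_{i-1})-g([x,y]_i)\bigr)^2 .
\]
Fix $z,z'\in\Omega_N$ that differ only on wire $i$, and consider the pairs $(x,y)$ with $[x,y]_{i-1}=z$ and $[x,y]_i=z'$. Such a pair is determined by $[y,x]_{i-1}$, so the sum of $p(x)p(y)$ over these pairs is at most $Cq(z)|q|$. It is also determined by $[y,x]_i$, so the sum is at most $Cq(z')|q|$. The configurations $z,z'$ are adjacent, and the pair $\{z,z'\}$ occurs in two orders. The right-hand side is therefore at most $4nC|q|\cE_q(g)$.
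\end{proof}

\section{Rapid mixing}\label{sec:mixing}

For $0<\lambda\le1$ put $W_\lambda(x)=\lambda^{|\partial x|}W(x)$. The next theorem does not assume arrow reversal symmetry, and its bound does not depend on the weights.

\begin{theorem}\label{thm:gap}
For every admissible network with $W\ne0$, the Metropolis chain for $W_\lambda$ has spectral gap at least $\lambda^4/(24n^2)$.
\end{theorem}

\begin{proof}
Let $\langle W_\lambda,g\rangle=0$. Apply Theorem~\ref{thm:local} with $\Phi(x)=\lambda^{|\partial x|}g(x)$. For each resulting needle $N$ put $N_\lambda(x)=\lambda^{|\partial x|}N(x)$. Then $W_\lambda=\sum_NN_\lambda$ and $\langle N_\lambda,g\rangle=0$.

List the wires of $N$ cycle by cycle, each cycle in its cyclic order. If $A$ is the set of the first $i$ wires, then $|\delta A|\le2$. An edge outside $\delta A$ is a defect in as many of $[x,y]_i,[y,x]_i$ as of $x,y$. Hence
\[
|\partial[x,y]_i|+|\partial[y,x]_i|\le|\partial x|+|\partial y|+4 .
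\]
By~\eqref{eq:hybrid}, Lemma~\ref{lem:needle} applies with $p=q=N_\lambda$ and $C=\lambda^{-4}$. It gives $\langle N_\lambda,g^2\rangle\le2n\lambda^{-4}\cE_{N_\lambda}(g)$. Summing over $N$ and using~\eqref{eq:super},
\[
\langle W_\lambda,g^2\rangle\le2n\lambda^{-4}\,\cE_{W_\lambda}(g).
\]
The theorem follows from~\eqref{eq:dirichlet}.
\end{proof}

Start the chain at a configuration that maximizes every $f_v$. Its stationary probability is at least $8^{-n}\lambda^m$. By the standard spectral bound for lazy reversible chains~\cite[Chapter 12]{LP}, the chain is within total variation distance $\eta$ of stationarity after
\begin{equation}\label{eq:mixing}
O\bigl(n^2\lambda^{-4}\,(n\log(2/\lambda)+\log(1/\eta))\bigr)
\end{equation}
steps.

\section{Holographic transformation}\label{sec:holo}

To pass from $W_\lambda$ to $\ZV$, we need configurations without defects to be common. This is where $\cY$ enters. The role of $\cY$ in bounding the weight of defects was found in~\cite{CLLY}. The short proof below uses the transformation of~\cite[Lemma 3.2]{CL}.

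\begin{lemma}\label{lem:ratio}
If every vertex has the function $f$ of Table~\ref{tab:weights} with $(a,b,c,d)\in\cY$, then $Z(S)\le Z(\emptyset)$ for all $S\subseteq E$.
\end{lemma}

\begin{proof}
Extend $f$ by zero to $\{0,1\}^4$. Then $Z(S)$ is the contraction of the vertex tensors $f$ with the matrix $\left[\begin{smallmatrix}1&0\\0&1\end{smallmatrix}\right]$ on each edge of $S$, and with $\left[\begin{smallmatrix}0&1\\1&0\end{smallmatrix}\right]$ on every other edge. For an invertible matrix $U$, the contraction is unchanged when $f$ is replaced by $U^{\otimes4}f$ and each edge matrix $A$ by $(U^{-1})^{\mathsf T}AU^{-1}$~\cite{Val}.

Take $U=\frac1{\sqrt2}\left[\begin{smallmatrix}1&1\\i&-i\end{smallmatrix}\right]$. The two edge matrices become $\left[\begin{smallmatrix}1&0\\0&-1\end{smallmatrix}\right]$ and $\left[\begin{smallmatrix}1&0\\0&1\end{smallmatrix}\right]$ respectively. The tensor $U^{\otimes4}f$ vanishes on strings of odd weight. On the four columns of Table~\ref{tab:weights} its values are
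\[
\tfrac12(b+c-a-d),\qquad\tfrac12(a+c-b-d),\qquad\tfrac12(a+b-c-d),\qquad\tfrac12(a+b+c+d),
\]
all nonnegative in $\cY$. So $Z(\emptyset)$ is a sum of nonnegative terms, and $Z(S)$ is the sum of the same terms with signs.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:general}]
We may assume that $f\ne0$. Let $\lambda_t=(1-1/m)^t$, and let $T=O(m\log m)$ be the first index with $\lambda_T\le1/m$. Then $\lambda_T\ge1/(2m)$. Write $\pi_t=W_{\lambda_t}/|W_{\lambda_t}|$. Since $|W_1|=(2(a+b+c+d))^n$, telescoping gives
\[
\ZV=\bigl(2(a+b+c+d)\bigr)^n\cdot\prod_{t=0}^{T-1}\mathbb E_{\pi_t}\bigl[(1-1/m)^{|\partial x|}\bigr]\cdot\pi_T(\Omega_0).
\]
The random variables in the product lie in $[1/4,1]$. By Lemma~\ref{lem:ratio}, $|W_{\lambda_T}|\le(1+1/m)^mZ(\emptyset)$, so $\pi_T(\Omega_0)\ge1/e$.

By Hoeffding's inequality, $O(T^2\varepsilon^{-2}\log(T+1))$ independent samples estimate any one of these $T+1$ factors to relative error $\varepsilon/(4(T+1))$, with failure probability at most $1/(8(T+1))$. Since $\cY\subset\cX$, the network is admissible. By~\eqref{eq:mixing} we can therefore produce all the samples in polynomial time, with total variation error at most $1/8$ in all. The product of the estimates, times $|W_1|$, is within a factor $1\pm\varepsilon$ of $\ZV$ with probability at least $3/4$.
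\end{proof}

\section{Planar graphs}\label{sec:planar}

An even orientation has equally many sinks and sources, so on every graph
\begin{equation}\label{eq:flip}
\ZV(G;a,b,c,d)=\ZV(G;a,b,c,-d).
\end{equation}
Also, if the three inequalities defining $\cY$ hold and $d\ge0$, then adding them in pairs gives $a,b,c\ge d\ge0$. Hence for real $a',b',c',d'$ we have $(a',b',c',|d'|)\in\cY$ as soon as the six numbers
\begin{equation}\label{eq:six}
b'+c'-a'\mp d',\qquad a'+c'-b'\mp d',\qquad a'+b'-c'\mp d'
\end{equation}
are nonnegative.

\begin{proposition}[{\cite[Theorem 4.2]{CL}}]\label{prop:planar}
For a 4-regular plane graph $G$ we have $\ZV(G;a,b,c,d)=\ZV(G;a',b',c',d')$, where
\[
(a',b',c',d')=\tfrac12\,(a-b+c+d,\ \ -a+b+c+d,\ \ a+b+c-d,\ \ a+b-c+d).
\]
\end{proposition}

\begin{proof}[Proof of Theorem~\ref{thm:planar}]
If $c+d\le a+b$, the parameters are in $\cY$ and Theorem~\ref{thm:general} applies. Otherwise use Proposition~\ref{prop:planar}. With the upper sign the numbers~\eqref{eq:six} are $b+c-a-d$, $\ a+c-b-d$ and $c+d-a-b$. With the lower sign they are $2b$, $2a$ and $2d$. All six are nonnegative, so the result follows from~\eqref{eq:flip} and Theorem~\ref{thm:general}. Finally, $c>a+b+d$ implies both hypotheses of the theorem.
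\end{proof}

\section{Bipartite graphs}\label{sec:bipartite}

\begin{proposition}[{\cite[Theorem 5.2]{CL}}]\label{prop:bipartite}
For a 4-regular bipartite graph $G$ we have $\ZV(G;a,b,c,d)=\ZV(G;a',b',c',d')$, where
\[
(a',b',c',d')=\tfrac12\,(-a+b+c+d,\ \ a-b+c+d,\ \ a+b-c+d,\ \ a+b+c-d).
\]
\end{proposition}

\begin{proof}[Proof of Theorem~\ref{thm:bipartite}]
For these parameters, the numbers~\eqref{eq:six} with the upper sign are $a+d-b-c$, $\ b+d-a-c$ and $c+d-a-b$. With the lower sign they are $2a$, $2b$ and $2c$. All six are nonnegative, and we conclude by~\eqref{eq:flip} and Theorem~\ref{thm:general}. The hypotheses hold whenever $d>a+b+c$.
\end{proof}

\section{The disordered phase}\label{sec:disordered}

Outside $\cY$ the sum $Z(S)$ can be exponentially larger than $Z(\emptyset)$~\cite{CLLY}, and Theorem~\ref{thm:gap} no longer suffices. We show that every needle can be traversed through defect sets that are small and not too heavy. The algorithm then learns to avoid the heavy sets. We begin with a second use of localization.

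\begin{lemma}\label{lem:four}
In an admissible network, any four distinct edges $i,j,k,l$ satisfy
\[
\sqrt{Z(ij)Z(kl)}\le\sqrt{Z(ik)Z(jl)}+\sqrt{Z(il)Z(jk)}+\sqrt{Z(\emptyset)Z(ijkl)} .
\]
\end{lemma}

\begin{proof}
Assume that the left side is positive. Apply Theorem~\ref{thm:local} with
\[
\Phi(x)=\one[\partial x=ij]/Z(ij)-\one[\partial x=kl]/Z(kl).
\]
On every needle the pair of values $(Z(ij),Z(kl))$ is proportional to the original pair. So the left side is additive over the needles. The right side is superadditive by Cauchy--Schwarz. It is therefore enough to treat a needle $N$.

Let $x,y\in\Omega_N$ have $\partial x=ij$ and $\partial y=kl$, and let $A$ be the set of wires on which they differ. By~\eqref{eq:boundary}, $\delta A=ijkl$. The maximal arc of $A$ with one end at $i$ has its other end at $j$, $k$ or $l$. Exchange $x$ and $y$ on this arc. The new pair has defect sets $(\emptyset,ijkl)$, $(jk,il)$ or $(jl,ik)$ respectively. The exchange preserves $N(x)N(y)$. It also preserves $A$, so it is injective. Hence
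\[
Z(ij)Z(kl)\le Z(\emptyset)Z(ijkl)+Z(jk)Z(il)+Z(jl)Z(ik),
\]
and we take square roots.
\end{proof}

For the rest of this section, every vertex has the function of Table~\ref{tab:weights} with positive $(a,b,c,d)\in\cX$. Let $\kappa\ge2$ be an integer bounding the ratio of any two parameters. Since $G$ has an Eulerian orientation, $Z(\emptyset)>0$. Call two distinct edges \emph{neighbors} if they share a vertex. Flipping one half-edge of each at that vertex is a bijection of $\Omega$ that changes weights by a factor of at most $\kappa$. So
\begin{equation}\label{eq:contact}
Z(S\oplus jk)\le\kappa Z(S)\qquad\text{for all neighbors $j,k$ and all $S\subseteq E$.}
\end{equation}

\begin{notation}
Put $D=2+\lfloor\log_2m\rfloor$, $\ K_0=4\kappa^3m^2$ and $K=2(m^2K_0)^D$. Let $\cS$ be the family of all sets of at most $2D$ edges, and let $M=|\cS|$. Both $K$ and $M$ are $n^{O(\log n)}$. A set $S\in\cS$ is \emph{light} if $Z(S)\le KZ(\emptyset)$, and $\cL$ is the family of light sets.
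\end{notation}

\begin{lemma}\label{lem:heights}
There are a set $\Gamma$ of pairs of edges and a function $\hgt:E\to\mathbb Z$ with the following properties.
\begin{enumerate}[\upshape(i)]
\item The symmetric difference of at most $D$ pairs from $\Gamma$ is light.
\item If $j,k$ are neighbors, then $jk\in\Gamma$ and $|\hgt(j)-\hgt(k)|\le1$.
\item Let $e_0,\dots,e_s$, with $s\ge1$, be distinct edges such that consecutive ones are neighbors. If $\hgt(e_0)=\hgt(e_s)=\min_t\hgt(e_t)$, then $e_0e_s\in\Gamma$.
\end{enumerate}
\end{lemma}

\begin{proof}
\emph{Virtual pairs.} Let $w=1/(m^2K_0)$. For distinct $i,j\in E$ and a function $F$ on subsets of $E$, put
\[
(T_{ij}F)(S)=F(S)+wF(S\oplus ij).
\]
These operators commute, and they preserve~\eqref{eq:contact}.

They can also be realized by admissible networks. Subdivide $i$ and $j$, and merge the two new points into one vertex, with half-edges $1,2$ on $i$ and $3,4$ on $j$. Give it weight $1$ when $x_1\ne x_2$ and $x_3\ne x_4$, and weight $w$ when $x_1=x_2$ and $x_3=x_4$. This is the admissible function with parameters $(w,1,1,w)$. Let one piece of $i$ and one piece of $j$ keep their old names, and prescribe a defect set $S\subseteq E$ in the new network. The old half-edges then determine the new ones. We have $x_1=x_2$ exactly when the old defect status of $i$ disagrees with $S$, and likewise for $x_3=x_4$ and $j$. So the defect sums of the new network are obtained from the old ones by applying $T_{ij}$.

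Start with $F=Z$ and $\Gamma=\emptyset$. As long as some pair $ij\notin\Gamma$ has $F(ij)\le K_0F(\emptyset)$, add it to $\Gamma$ and replace $F$ by $T_{ij}F$. There are fewer than $m^2/2$ steps, and each multiplies $F(\emptyset)$ by at most $1+1/m^2$. The final $F$ therefore satisfies $F\ge Z$ and $F(\emptyset)\le2Z(\emptyset)$. It satisfies~\eqref{eq:contact} and the inequality of Lemma~\ref{lem:four}. Moreover,
\begin{equation}\label{eq:saturated}
F(ij)\le K_0F(\emptyset)\quad\Longrightarrow\quad ij\in\Gamma .
\end{equation}
For $ij\in\Gamma$ we can write $F=T_{ij}F'$ with $F'\ge0$, which gives $F(S\oplus ij)\le F(S)/w$ for every $S$. So a set $S$ as in (i) has $Z(S)\le w^{-D}F(\emptyset)\le KZ(\emptyset)$. This proves (i).

\emph{Heights.} Rescale $F$ so that $F(\emptyset)=1$. Among all $r:E\to[1,\infty)$ with $r_ir_j\ge F(ij)$ for $i\ne j$, choose one that minimizes $\sum_er_e$. Put
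\[
u(i,j)=\sqrt{F(ij)/(r_ir_j)}\le1,\qquad\hgt(e)=\lfloor\log_\kappa r_e\rfloor .
\]
By minimality, each $k$ with $r_k>1$ has a \emph{partner} $l\ne k$ with $u(k,l)=1$.

Let $j,k$ be neighbors. Then $F(jk)\le\kappa$, so $jk\in\Gamma$ by~\eqref{eq:saturated}. We claim that $r_k\le\kappa r_j$. This is clear if $r_k=1$, so let $l$ be a partner of $k$. If $l=j$, then $r_k\le r_jr_k=F(jk)\le\kappa$. If $l\ne j$, then $r_kr_l=F(kl)\le\kappa F(jl)\le\kappa r_jr_l$. The claim and its mirror image prove (ii).

For (iii), put $i=e_0$ and $B=\kappa^{\hgt(i)}$, so that $r_{e_t}\ge B$ for all $t$. We show that
\begin{equation}\label{eq:bottleneck}
u(i,e_t)\le2t\sqrt\kappa/B\qquad(1\le t\le s).
\end{equation}
This is trivial if $B\le\sqrt\kappa$, so assume that $B>\sqrt\kappa$. By~\eqref{eq:contact}, $u(e_{t-1},e_t)\le\sqrt\kappa/B<1$ for each $t$, which settles $t=1$.

For the induction step let $k=e_t$ and $j=e_{t+1}$, and let $l$ be a partner of $k$. Since $u(j,k)<1$, we have $l\ne j$. If $l=i$, then $u(i,j)\le1=u(i,k)$. Otherwise $i,j,k,l$ are distinct, and $F(ijkl)\le\kappa F(il)\le\kappa r_ir_l$. Dividing the inequality of Lemma~\ref{lem:four} by $\sqrt{r_ir_jr_kr_l}$ gives
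\[
u(i,j)=u(i,j)u(k,l)\le u(i,k)u(j,l)+u(i,l)u(j,k)+\sqrt{\frac{\kappa}{r_jr_k}}\le u(i,k)+\frac{2\sqrt\kappa}B .
\]
This proves~\eqref{eq:bottleneck}. Since $r_{e_0},r_{e_s}<\kappa B$ and $s\le m$, we get $F(e_0e_s)\le(2m\sqrt\kappa/B)^2(\kappa B)^2=K_0$. Now (iii) follows from~\eqref{eq:saturated}.
\end{proof}

\begin{lemma}\label{lem:order}
The wires of any needle on $G$ can be listed, cycle by cycle, so that $\delta A$ is light for every initial segment $A$.
\end{lemma}

\begin{proof}
A whole cycle contributes nothing to $\delta A$, so it is enough to order one cycle. Let its edges be $e_0,e_1,\dots,e_s=e_0$, starting at an edge of least height. Let wire $t$ join $e_{t-1}$ to $e_t$. For $p<q$, the \emph{interval} $[p,q]$ consists of the wires $p+1,\dots,q$. Call it an \emph{arch} if $\hgt(e_p)=\hgt(e_q)\le\hgt(e_t)$ for $p\le t\le q$. By Lemma~\ref{lem:heights}(ii) and (iii), if $I$ is an arch or a single wire, then $\delta I$ is empty or belongs to $\Gamma$.

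We claim that the wires of an arch $[p,q]$ can be ordered so that every initial segment is a disjoint union of at most $2+\log_2(q-p)$ arches and single wires. This is clear for $q-p\le2$. For longer arches we use induction, with two cases.
\begin{itemize}
\item Suppose $\hgt(e_t)=\hgt(e_p)$ for some $p<t<q$. Then $[p,t]$ and $[t,q]$ are arches. List the longer one first. While the shorter one is being listed, the longer one counts as a single arch, and the total is at most $1+2+\log_2((q-p)/2)$.
\item Otherwise, by (ii), both $e_{p+1}$ and $e_{q-1}$ have height $\hgt(e_p)+1$, and $[p+1,q-1]$ is an arch. List it first, then wire $p+1$, then wire $q$. The last two initial segments need two pieces and one piece respectively.
\end{itemize}
Apply the claim to the arch $[0,s]$, where $s\le m$. The operator $\delta$ takes disjoint unions to symmetric differences, so Lemma~\ref{lem:heights}(i) completes the proof.
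\end{proof}

Let $\mu$ be the distribution on $\Omega_0$ proportional to $W$. For a family $\cF$ with $\emptyset\in\cF\subseteq\cS$, put $W^{\cF}(x)=W(x)\one[\partial x\in\cF]$. An \emph{excursion} runs the Metropolis chain for $W^\cF$ from a point of $\Omega_0$, for at least one step, until it is in $\Omega_0$ again. Excursions end almost surely, and they define a transition matrix $Q$ on $\Omega_0$. Reversing paths shows that $Q$ is reversible with respect to $\mu$. Also $Q(x,x)\ge1/2$.

\begin{lemma}\label{lem:trace}
Suppose $\cL\subseteq\cF\subseteq\cS$ and $0<\zeta<1$. Start from a distribution $\nu\le2\mu$ and perform $R=\lceil96n^2MK/\zeta^4\rceil$ consecutive excursions.
\begin{enumerate}[\upshape(i)]
\item The final state is within total variation distance $\zeta$ of $\mu$.
\item For each nonempty light set $S$, the expected number of steps that end with defect set $S$ is at most $2KR$.
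\end{enumerate}
\end{lemma}

\begin{proof}
(i) Write $\|\cdot\|$ for the norm of $L^2(\mu)$, and $\cE^Q(g)=\langle\mu,\,g\,(g-Qg)\rangle$. We first prove a weak Poincar\'e inequality: if $\langle\mu,g\rangle=0$ and $|g|\le1$ on $\Omega_0$, then
\begin{equation}\label{eq:weak}
\|g\|^2\le24n^2\theta\,\cE^Q(g)+MK/\theta\qquad\text{for all }\theta>0 .
\end{equation}
Let $P$ be the Metropolis chain for $W^\cF$. Extend $g$ to $\Omega$ by letting $\tilde g(x)$ be the expected value of $g$ at the first visit of $P$ to $\Omega_0$. Put $\tilde g(x)=0$ if $\partial x\notin\cF$ or if $\Omega_0$ cannot be reached from $x$. Then $P\tilde g=Qg$ on $\Omega_0$, and $P\tilde g=\tilde g$ on the rest of the support of $W^\cF$. By~\eqref{eq:dirichlet},
\begin{equation}\label{eq:harmonic}
\cE_{W^\cF}(\tilde g)=12n\,Z(\emptyset)\,\cE^Q(g).
\end{equation}

Apply Theorem~\ref{thm:local} with $\Phi=\tilde g\one_{\Omega_0}$. For each needle $N$, put $p_N=N\one_{\Omega_0}$ and $q_N(x)=N(x)\one[\partial x\in\cL]$, and order the wires as in Lemma~\ref{lem:order}. By~\eqref{eq:boundary}, two configurations $x,y\in\Omega_N\cap\Omega_0$ differ on a union of whole cycles. So the defect set of each of $[x,y]_i$ and $[y,x]_i$ is either empty or equal to $\delta A$, where $A$ is the set of the first $i$ wires. In both cases it is light. By~\eqref{eq:hybrid}, Lemma~\ref{lem:needle} applies with $C=1$.

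If $|q_N|\le\theta|p_N|$, that lemma gives $\langle p_N,\tilde g^2\rangle\le2n\theta\,\cE_{q_N}(\tilde g)$. Otherwise $\langle p_N,\tilde g^2\rangle\le|p_N|\le|q_N|/\theta$. We have $\sum_Nq_N=W^\cL\le W^\cF$ and $|W^\cL|\le MKZ(\emptyset)$. Summing over $N$ and using~\eqref{eq:super} and~\eqref{eq:harmonic} proves~\eqref{eq:weak}.

Now let $g_t=Q^t(\nu/\mu-1)$. These functions have mean zero, are bounded by $1$, and have nonincreasing norms. The spectrum of $Q$ lies in $[0,1]$, so $\|g_t\|^2-\|g_{t+1}\|^2\ge\cE^Q(g_t)$. Hence $\cE^Q(g_t)\le1/R$ for some $t<R$. With $\theta=2MK/\zeta^2$, inequality~\eqref{eq:weak} gives $\|g_R\|^2\le\|g_t\|^2\le\zeta^2$. The law of the final state has density $1+g_R$ with respect to $\mu$, which proves (i).

(ii) Let $y\notin\Omega_0$ with $\partial y\in\cF$. By reversing paths, the expected number of visits to $y$ in one excursion started from $\mu$ equals $W(y)/Z(\emptyset)$ times the probability of reaching $\Omega_0$ from $y$. So the expected number of visits to defect set $S$ is at most $Z(S)/Z(\emptyset)\le K$. Each of the $R$ excursions starts from a distribution that is at most $2\mu$.
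\end{proof}

The algorithm does not know $\cL$. It begins by allowing all of $\cS$, and discards any set on which it spends too much time.

\begin{proof}[Proof of Theorem~\ref{thm:quasi}]
Rescale the parameters so that the largest is $1$. Let $T=2\kappa n$. For $0\le t\le T$ use the parameters
\[
(1-t/T)(1,1,1,1)+(t/T)(a,b,c,d).
\]
They lie in the convex set $\cX$ and have entries in $[1/\kappa,1]$, so the same $\kappa$, $K$ and $M$ serve for all $t$. Write $W^{(t)}$, $\mu_t$ and $\cL_t$ for the corresponding weight function, distribution and light family. Each parameter shrinks by a factor between $1-\kappa/T$ and $1$ from one index to the next. Thus $\rho_t=W^{(t)}/W^{(t-1)}$ takes values in $[1/2,1]$, and $\mu_{t-1}\le2\mu_t$. Moreover,
\[
\ZV=|\Omega_0|\prod_{t=1}^T\mathbb E_{\mu_{t-1}}[\rho_t].
\]
The set $\Omega_0$ is an affine space over $\mathbb F_2$, so we can compute its size and sample from $\mu_0$ exactly. Set
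\[
\eta=\frac1{16MT},\qquad J=\Bigl\lceil\frac{8T^2}{\varepsilon^2}\ln\frac{2T}\eta\Bigr\rceil,\qquad\zeta=\frac{\eta}{MT^2J},\qquad C=\frac{2KRJMT}{\eta},
\]
where $R$ is as in Lemma~\ref{lem:trace}.

\emph{The algorithm.} Keep families $\cF_1,\dots,\cF_T$, all initially equal to $\cS$. A \emph{trial} draws $X_0$ from $\mu_0$. Then, in stage $t=1,\dots,T$, it obtains $X_t$ from $X_{t-1}$ by $R$ excursions with weights $W^{(t)}$ and family $\cF_t$.

A \emph{round} consists of $J$ independent trials. For each $t$ and each nonempty $S$, it counts the steps in stage $t$, over all its trials, that end with defect set $S$. As soon as one of these counters exceeds $C$, the round is abandoned, $S$ is deleted from $\cF_t$, and a new round begins with fresh counters and fresh randomness. If a round is completed, output $|\Omega_0|\prod_t\hat\rho_t$, where $\hat\rho_t$ is the average of $\rho_t(X_{t-1})$ over its trials.

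\emph{Running time.} Every abandoned round deletes a set, so there are at most $MT$ rounds. Each round has at most $JTR+MT(C+1)$ steps. The total time is $n^{O(\log n)}\varepsilon^{-O(1)}$.

\emph{Correctness.} Consider a round that begins with $\cL_t\subseteq\cF_t$ for all $t$, and imagine running it to the end regardless of the counters. By Lemma~\ref{lem:trace}(i) and induction, each $X_t$ is within distance $t\zeta$ of $\mu_t$. So for each fixed $t$, the $J$ inputs to stage $t$ can be coupled with independent samples from $\mu_{t-1}$, with failure probability at most $JT\zeta=\eta/(MT)$.

Fix $t$ and a nonempty $S\in\cL_t$. With exact inputs, Lemma~\ref{lem:trace}(ii) and Markov's inequality show that its counter exceeds $C$ with probability at most $2KRJ/C=\eta/(MT)$. Adding the coupling error and summing over $(t,S)$, the probability that the counter of some light set exceeds $C$ is at most $2\eta$.

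With exact inputs, Hoeffding's inequality shows that $\hat\rho_t$ has additive error more than $\varepsilon/(8T)$ with probability at most $\eta/T$. So, except with probability $2\eta$, every $\hat\rho_t$ has relative error at most $\varepsilon/(4T)$. In that case the estimate is within a factor $1\pm\varepsilon$ of $\ZV$.

The round therefore deletes a light set or outputs a wrong estimate with probability at most $4\eta$, conditionally on the earlier rounds. The probability that there is a first round in which this happens is at most $4\eta MT=1/4$.
\end{proof}

\section{Concluding remarks}

An FPRAS is now known throughout $\cY\cup\cZ$, and it remains open whether one exists in all of $\cX$. The exponent $O(\log n)$ in Theorem~\ref{thm:quasi} is the number of arches held open at once in Lemma~\ref{lem:order}. For perfect matchings, \cite{OAI} avoids this cost by exchanging whole cycles between two samples. Such exchanges rely on windability, and we do not know a substitute outside $\cZ$.

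Theorem~\ref{thm:quasi} uses positivity of the weights through~\eqref{eq:contact}. It therefore leaves open the points of $\cX\setminus\cZ$ with $d>0$ at which one of $a,b,c$ vanishes. On planar graphs our results do not address the ordered phases $\overline{\mathcal A}$, $\overline{\mathcal B}$ and $\overline{\mathcal D}$.

The proofs of Theorems~\ref{thm:local} and~\ref{thm:gap} use nothing about a constraint function except the conclusion of Lemma~\ref{lem:split}. It would be interesting to know which constraint functions of higher arity split into wires in the same way.

\begin{thebibliography}{CLLY20}

\bibitem[Bax82]{Bax}
R.~J. Baxter. \emph{Exactly Solved Models in Statistical Mechanics}. Academic Press, 1982.

\bibitem[CF17]{CF}
J.-Y. Cai and Z.~Fu. Complexity classification of the eight-vertex model. arXiv:1702.07938, 2017.

\bibitem[CL19]{CLpm}
J.-Y. Cai and T.~Liu. Counting perfect matchings and the eight-vertex model. arXiv:1904.10493, 2019.

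\bibitem[CL20]{CL}
J.-Y. Cai and T.~Liu. FPRAS via MCMC where it mixes torpidly (and very little effort). arXiv:2010.05425, 2020.

\bibitem[CLLY18]{CLLY}
J.-Y. Cai, T.~Liu, P.~Lu and J.~Yu. Approximability of the eight-vertex model. arXiv:1811.03126, 2018.

\bibitem[ChL26]{ChL}
X.~Chen and K.~Liu. An FPRAS for counting common bases of two matroids. arXiv:2610.06724, 2026.

\bibitem[EKZ22]{EKZ}
R.~Eldan, F.~Koehler and O.~Zeitouni. A spectral condition for spectral gap: fast mixing in high-temperature Ising models. \emph{Probab. Theory Related Fields}, 182:1035--1051, 2022.

\bibitem[FCST26]{FCST}
A.~Fan, J.-Y. Cai, S.~Shao and Z.~Tang. New planar algorithms and a full complexity classification of the eight-vertex model. arXiv:2602.11292, 2026.

\bibitem[FW70]{FW}
C.~Fan and F.~Y. Wu. General lattice model of phase transitions. \emph{Phys. Rev. B}, 2:723--733, 1970.

\bibitem[JS89]{JS}
M.~Jerrum and A.~Sinclair. Approximating the permanent. \emph{SIAM J. Comput.}, 18:1149--1178, 1989.

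\bibitem[LM26]{LM}
C.~Liu and B.~Meng. A simplified proof of the FPRAS for counting perfect matchings. arXiv:2610.26803, 2026.

\bibitem[LP17]{LP}
D.~A. Levin and Y.~Peres. \emph{Markov Chains and Mixing Times}, second edition. American Mathematical Society, 2017.

\bibitem[LS93]{LS}
L.~Lov\'asz and M.~Simonovits. Random walks in a convex body and an improved volume algorithm. \emph{Random Structures Algorithms}, 4:359--412, 1993.

\bibitem[McQ13]{McQ}
C.~McQuillan. Approximating Holant problems by winding. arXiv:1301.2880, 2013.

\bibitem[Ope26]{OAI}
OpenAI. A fully polynomial randomized approximation scheme for perfect matchings in general graphs. Preprint, \texttt{github.com/openai/math}, September 2026.

\bibitem[PW60]{PW}
L.~E. Payne and H.~F. Weinberger. An optimal Poincar\'e inequality for convex domains. \emph{Arch. Rational Mech. Anal.}, 5:286--292, 1960.

\bibitem[Sut70]{Sut}
B.~Sutherland. Two-dimensional hydrogen bonded crystals without the ice rule. \emph{J. Math. Phys.}, 11:3183--3186, 1970.

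\bibitem[Val08]{Val}
L.~G. Valiant. Holographic algorithms. \emph{SIAM J. Comput.}, 37:1565--1594, 2008.

\end{thebibliography}

\end{document}
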